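\documentclass{amsart}
\usepackage{amssymb,amsthm,enumitem,thmtools,thm-restate,hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
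\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\EL}{EL}

\title[Freeness of the extension semigroup]{Freeness of the extension semigroup for a certain nonnuclear C*-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a separable unital C*-algebra $\A$ whose Brown--Douglas--Fillmore semigroup $\Ext(\A)$ is the free commutative monoid on a countably infinite set. This appears to be the first computation of an extension semigroup which is not a group.

As a consequence, we show that the homotopy invariance theorem of Brown, Douglas and Fillmore fails for general extensions even in the Grothendieck group.
\end{abstract}

\maketitle

\section{Introduction}

Brown, Douglas and Fillmore (BDF) proved that the extensions of $C(X)$ by the compact operators, for $X$ a compact metric space, form a group. They showed that this group is homotopy invariant, and that for planar $X$ it is computed by Fredholm indices \cite{BDF73,BDF77}. Their definition makes sense for every separable unital C*-algebra.

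\begin{definition}\label{def:ext}
An \emph{extension} of a separable unital C*-algebra $\A$ is a unital *-homomorphism $\tau$ from $\A$ to the Calkin algebra $\C(H)$ of a separable infinite dimensional Hilbert space. It is \emph{trivial} if it lifts to a unital representation on $H$. Two extensions $\tau,\tau'$ are \emph{equivalent} if $\tau\oplus\sigma$ and $\tau'\oplus\sigma'$ are conjugate by a unitary operator for some trivial $\sigma,\sigma'$. The classes $[\tau]$ form a commutative monoid $\Ext(\A)$ under direct sum.
\end{definition}

By Voiculescu's theorem \cite{Voi76}, $\Ext(\A)$ is also the set of unitary equivalence classes of injective extensions. It is a group when $\A$ is nuclear \cite{CE76,Arv77}, and in general its invertible elements are described by Kasparov's theory \cite{Kas81}. In 1978, Anderson found an algebra for which $\Ext(\A)$ is not a group \cite{And78}. Many more examples have followed (e.g., \cite{Was91,Kir93,HT05}).

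Anderson's example leaves the problem of classifying extensions when they are not all invertible. To our knowledge, $\Ext(\A)$ has not been determined for any $\A$ for which it is not a group. The closest results are those of Manuilov and Thomsen, who call an extension \emph{asymptotically split} if it lifts to an asymptotic homomorphism.

\begin{theorem}[\cite{MT04a}]\label{thm:MT}
Let $\A$ be a separable C*-algebra. Modulo the asymptotically split extensions, the extensions of the suspension $S\A$ by the compact operators form a group. This group coincides with the group of homotopy classes of extensions, and with $E(\A,\mathbb{C})$.
\end{theorem}

Without the suspension, they proved homotopy invariance for the group of extensions which are invertible modulo the asymptotically split ones \cite{MT04b}. They also showed that not all extensions are invertible in this sense \cite{MT07}. These results describe a quotient of the extension semigroup, or a part of that quotient. In this paper we compute an entire semigroup.

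\begin{restatable*}{theorem}{maintheorem}\label{thm:main}
There is a separable unital C*-algebra $\A$ such that $\Ext(\A)$ is the free commutative monoid on a countably infinite set. That is, $\Ext(\A)$ is isomorphic to the positive integers under multiplication.
\end{restatable*}

There are two reasons for interest in this result. Firstly, it is a theorem of BDF type for an algebra with no nonzero invertible extension class. The multiplicities of the generators are given by Fredholm indices, and they form a complete invariant. In particular, an extension semigroup can be countable and cancellative without being a group.

Secondly, it decides whether homotopy invariance can be rescued by passing to the Grothendieck group. Homotopy invariance fails in the semigroup itself, by Kirchberg's noninvertible extensions of cones \cite{Kir93}. However, those extensions become asymptotically split after adding the zero extension \cite{MT04a}, and so they vanish in every group quotient \cite{MT10}. We obtain a failure which survives the addition of any third extension.

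\begin{restatable*}{theorem}{homotopytheorem}\label{thm:homotopy}
There is a separable unital C*-algebra $\B$ and a point-norm continuous path $(\tau_t)_{t\in[0,1]}$ of injective extensions of $\B$ whose classes are linearly independent over $\mathbb{Z}$ in the Grothendieck group of $\Ext(\B)$.
\end{restatable*}

The algebra in Theorem \ref{thm:main} is built for the purpose, and we do not list its generating extensions explicitly. The extension semigroups of the classical examples, such as $C^*_r(F_2)$, remain unknown to us.

In Section \ref{sec:paschke}, we construct $\A$ from a self-similar family of representations of a group with property (T). We define an index pairing on $\Ext(\A)$ and show that its values are nonnegative. We then show that whatever the pairing does not detect can be absorbed into a trivial extension. In Section \ref{sec:atoms}, which is the main part of the proof, we show that an indecomposable extension is carried by a single chain of almost invariant finite rank projections. It follows that distinct indecomposable classes are orthogonal for the pairing, and both theorems are deduced from this.

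The use of property (T) to produce noninvertible extensions is due to Wassermann \cite{Was91}. It was developed further in \cite{MT07}, and was recently applied to automorphisms of the Calkin algebra in \cite{Cal26}. The reader needs only basic C*-algebra theory, Fredholm theory and tracial ultraproducts. Other results are stated where they are used.

\section{Paschke duals and an index pairing}\label{sec:paschke}

We first fix some notation. We write $\K$ for the compact operators and $\pi$ for the quotient map onto a Calkin algebra. The Hilbert--Schmidt operators from $H'$ to $H$ form the Hilbert space $\HS(H',H)$, with norm $\|\cdot\|_2$ and inner product $(\cdot,\cdot)$. The trace norm is $\|\cdot\|_1$. Following \cite{Pas81}, the \emph{Paschke dual} of an extension $\tau$ is the relative commutant $\D_\tau=\tau(\A)'\cap\C(H)$.

Let $(x_\gamma)$ be a $d$-tuple of self-adjoint elements of a C*-algebra $\B$. A \emph{decomposition of size $c$} in $\B$ consists of positive elements $y^\pm_\gamma\in\B$ with
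\[
x_\gamma=y_\gamma^+-y_\gamma^-,\qquad \Big\|\sum_\gamma (y_\gamma^++y_\gamma^-)\Big\|\le cd .
\]

\begin{lemma}\label{lem:dec}\hfill
\begin{enumerate}
\item If $(x_\gamma)$ has a decomposition of size $c$ in $\B$, and $w_\gamma$ are contractions commuting with $\B$, then $\|\sum x_\gamma w_\gamma\|\le cd$.
\item If $x_\gamma\in B(H)$ are self-adjoint and $\|\sum x_\gamma\otimes\overline{x_\gamma}\|\le c^2d$, then $(x_\gamma)$ has a decomposition of size $c$ in $B(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write the sum as $\sum_{\gamma,\pm}(y_\gamma^\pm)^{1/2}(\pm w_\gamma)(y_\gamma^\pm)^{1/2}$.

For (ii), Haagerup's inequality \cite{Haa85}
\[
\Big\|\sum x_\gamma\otimes\overline{w_\gamma}\Big\|^2\le\Big\|\sum x_\gamma\otimes\overline{x_\gamma}\Big\|\,\Big\|\sum w_\gamma\otimes\overline{w_\gamma}\Big\|
\]
shows that the self-adjoint map $\phi:\ell_\infty^d\to B(H)$, $\delta_\gamma\mapsto x_\gamma$, has $\|\phi\|_{cb}\le cd$. By Wittstock's theorem \cite{Wit81}, there is a completely positive $\psi$ with $\|\psi\|\le\|\phi\|_{cb}$ such that $\psi\pm\phi$ are completely positive. Put $y^\pm_\gamma=\frac12(\psi\pm\phi)(\delta_\gamma)$.
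\end{proof}

Let $\Gamma$ be a group with a finite generating set $S$. Given elements $b^\gamma_{ij},c^\gamma_{ij}\in\mathbb{C}[\Gamma]$, for $\gamma\in S$ and $1\le i,j\le 8$, consider the following relations between a unitary representation $u$ of $\Gamma$ and operators $s_1,\dots,s_8$:
\begin{equation}\label{eq:rel}
s_i^*s_j=\delta_{ij},\quad \sum_i s_is_i^*=1,\quad s_i^*u_\gamma s_j=u(b^\gamma_{ij}),\quad s_iu_\gamma s_j^*=u(c^\gamma_{ij}).
\end{equation}

\begin{lemma}\label{lem:group}
There exist a group $\Gamma$ with property (T), a finite generating set $S\ni1$ with $\gamma^2=1$ for all $\gamma\in S$, elements $b^\gamma_{ij},c^\gamma_{ij}$, and unitary representations $u^{(1)},u^{(2)},\dots$ of $\Gamma$ with the following properties.
\begin{enumerate}
\item Each $u^{(k)}$ satisfies \eqref{eq:rel} modulo finite rank operators, for suitable $s_i$.
\item Each $u^{(k)}$ is an infinite direct sum of finite dimensional irreducible representations, and no irreducible representation occurs in two different $u^{(k)}$.
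\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\mathbb{F}_2\langle a,b\rangle$ be the free unital algebra over the field with two elements. Let $\Gamma$ be the group of $5\times5$ matrices over $\Lambda$, indexed by $0,\dots,4$, of the block form
\[
\gamma=\begin{pmatrix}1&\xi&\zeta\\0&g&\eta\\0&0&1\end{pmatrix},\qquad g\in\EL_3(\Lambda).
\]
Let $N$ be the subgroup where $g=1$. The set $S$ consisting of $1$ and the elementary matrices $e_{ij}(r)$, $e_{i4}(1)$, $e_{0i}(1)$, where $1\le i\ne j\le3$ and $r\in\{1,a,b\}$, generates $\Gamma$.

For a finitely generated unital ring $\Lambda$, the group $\EL_3(\Lambda)$ has property (T) \cite{EJ10}, and the pair $(\EL_2(\Lambda)\ltimes\Lambda^2,\Lambda^2)$ has relative property (T) \cite{Ksb07}. So $\EL_3(\Lambda)\ltimes\Lambda^3$ has property (T). Since our ring is isomorphic to its opposite, the subgroups $\{\xi=\zeta=0\}$ and $\{\eta=\zeta=0\}$ are both isomorphic to this group. Since $e_{04}(\zeta)=[e_{01}(\zeta),e_{14}(1)]$, each element of $\Gamma$ is a product of six elements of these subgroups. Hence $\Gamma$ has property (T), by bounded generation as in \cite{Sha99}.

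For $n\ge1$, let $a$ and $b$ act on $\mathbb{F}_2^n$ as the truncated forward and backward shifts, and let $\epsilon_1$ be the first basis vector. On $H_n=\ell_2((\mathbb{F}_2^n)^3)=(\mathbb{C}^8)^{\otimes n}$, define a representation by
\[
\rho_n(\gamma)\delta_y=(-1)^{(\xi y+\zeta\epsilon_1)_1}\,\delta_{gy+\eta\epsilon_1}.
\]
The group $\rho_n(N)$ contains all translations and all multiplications by characters, so it is irreducible. The operators $\rho_n(e_{i4}(1))$ and $\rho_n(e_{0i}(1))$ are the Pauli matrices of the first tensor factor. So every matrix acting on that factor is $\rho_n$ of an element of $\mathbb{C}[N]$ which does not depend on $n$.

For $r=1,a,b$, put $r'=ab,\ a^2b,\ ab^2$ respectively. Put $1'=1$ in $\Gamma$, and
\[
e_{ij}(r)'=e_{ij}(r'),\qquad e_{i4}(1)'=e_{i4}(a),\qquad e_{0i}(1)'=e_{0i}(b).
\]
Since $r'$ acts as $0\oplus r$ on $\mathbb{F}_2\oplus\mathbb{F}_2^n$, we have $\rho_{n+1}(\gamma')=1\otimes\rho_n(\gamma)$ for $\gamma\in S$. Also, $r-r'$ is a matrix unit involving only the first two coordinates. So for $\gamma=e_{ij}(r)$, the operator $\rho_{n+1}(\gamma)$ is $1\otimes\rho_n(\gamma)$ times a fixed matrix acting on the first two factors.

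It follows that $\bigoplus_{n\ge1}\rho_n$ and the creation operators $s_i:v\mapsto\delta_i\otimes v$ satisfy \eqref{eq:rel} modulo finite rank operators, with $b^\gamma_{ij}\in\gamma\,\mathbb{C}[N]$ and $c^\gamma_{ij}\in\mathbb{C}[N]\gamma'$.

Finally, let $t$ generate the multiplicative group of a finite field $\mathbb{F}$ of characteristic two. Sending $a\mapsto t$ and $b\mapsto t^{-1}$ gives a surjection $\Gamma\to\mathrm{SL}_3(\mathbb{F})$ which kills $N$ and identifies $\gamma'$ with $\gamma$. Choose pairwise inequivalent irreducible representations $\nu_k$ of $\Gamma$ which factor through such quotients. Then $u^{(k)}=\bigoplus_n\rho_n\otimes\nu_k$ satisfies (i), with the operators $s_i\otimes1$. The restrictions $\rho_n|_N$ are irreducible and of distinct dimensions, so the $\rho_n\otimes\nu_k$ are irreducible and pairwise inequivalent.
\end{proof}

\textbf{For the rest of the paper, we fix the data of Lemma \ref{lem:group} and put $d=|S|$.} By property (T), and since $1\in S$, there is $\theta\in[\frac12,1)$ such that
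\begin{equation}\label{eq:gap}
\operatorname{sp}\Big(\frac1d\sum_{\gamma\in S}\rho(\gamma)\Big)\subseteq[-\theta^2,\theta^2]\cup\{1\}
\end{equation}
for every unitary representation $\rho$ of $\Gamma$.

\begin{definition}\label{def:A}
Let $\G$ be the universal unital C*-algebra generated by a unitary representation $u$ of $\Gamma$ and elements $s_i$ satisfying \eqref{eq:rel}.

Let $\F$ be the universal unital C*-algebra generated by self-adjoint contractions $x_\gamma$ $(\gamma\in S)$, a decomposition $(y_\gamma^\pm)$ of $(x_\gamma)$ of size $\theta$, and elements $s_1,\dots,s_8$ with $\|\sum s_is_i^*\|\le1$.

Let $\J$ be the closed ideal of $\F$ generated by the elements $r(x,s)$, where $r$ runs over the *-polynomials with $r(u,s)=0$ in $\G$. Put
\[
\A=C^*(1,x_\gamma,s_i)+\J\subseteq\F .
\]
\end{definition}

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}
\item $\A/\J\cong\G$, with $x_\gamma\mapsto u_\gamma$ and $s_i\mapsto s_i$.
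\item $\|\sum\rho(x_\gamma)\otimes w_\gamma\|\le\theta d$ for every representation $\rho$ of $\A$ or $\A^{op}$ and all contractions $w_\gamma$.
\item Every unital *-homomorphism $\F\to\C(H)$ lifts to a unital representation.
\item Extensions of $\A$ which are conjugate by a unitary of the Calkin algebra are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By construction, $\G$ maps onto $\A/\J$. Represent $\G$ faithfully. The algebra $u(\mathbb{C}[\Gamma])$ contains the $s_is_j^*$ and is invariant under $z\mapsto\sum s_izs_i^*$. So it contains a unital copy of $M_{8^n}$ for every $n$, and $u$ has no finite dimensional subrepresentation. Thus $u\otimes\overline u$ has no invariant vector. By \eqref{eq:gap} and Lemma \ref{lem:dec}(ii), $(u_\gamma)$ has a decomposition of size $\theta$. This gives a representation of $\F/\J$ whose restriction to $\A/\J$ is the required inverse.

(ii) This follows from Lemma \ref{lem:dec}(i), since the minimal tensor product respects the inclusion $\A\subseteq\F$.

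(iii) Loring and Shulman \cite[Theorem 3.2]{LS12} proved that finitely many relations $\|p_j(z)\|\le C_j$, with $C_j>0$ and $p_j$ homogeneous *-polynomials of positive degree, lift simultaneously from any quotient C*-algebra. The relations of $\F$ take this form once we write $y^\pm_\gamma=(z_\gamma^\pm)^*z_\gamma^\pm$.

(iv) Let $v\in\C(H)$ be unitary, and let $\sigma$ be the restriction to $\A$ of a unital *-homomorphism $\F\to\C(H)$. By (iii), $\sigma$ and $v^*\sigma v$ are trivial. The unitary $v\oplus v^*$ has index zero and conjugates $\tau\oplus\sigma$ to $v\tau v^*\oplus v^*\sigma v$.
\end{proof}

For an extension $\tau$ of $\A$ on $H$, put $\E_\tau=\pi^{-1}(\tau(\A))$ and $\J_\tau=\pi^{-1}(\tau(\J))$. Choose self-adjoint contractions $X_\gamma$ lifting $\tau(x_\gamma)$, and operators $V_i$ lifting $\tau(s_i)$ with $\sum V_iV_i^*\le1$. For direct sums we use the direct sums of the lifts.

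Given a second extension $\tau'$ on $H'$, define operators on $\HS(H',H)$ by
\[
M(T)=\frac1d\sum_{\gamma}X_\gamma TX_\gamma',\qquad \Psi(T)=\frac1{\sqrt8}\sum_i V_i^*TV_i',\qquad U=\Psi M .
\]
These are contractions, and $M$ is self-adjoint. The map $Z\mapsto\sum V_i'ZV_i^*$ is contractive in operator norm, so by duality
\begin{equation}\label{eq:trace}
\|U(T)\|_1\le 8^{-1/2}\|T\|_1 .
\end{equation}
Let $P$ be the spectral projection of $M$ for $(\frac{1+\theta}2,1]$. In the Calkin algebra of $\HS(H',H)$, let $\mathfrak E$ be the C*-algebra generated by left multiplications by $\E_\tau$ and right multiplications by $\E_{\tau'}$. Let $\mathfrak L$ be its ideal generated by $\J_\tau$ and $\J_{\tau'}$.

\begin{lemma}\label{lem:gap}\hfill
\begin{enumerate}
\item The spectrum of $\pi(M)$ lies in $[-\theta,\theta]\cup\{1\}$. Moreover, $\pi(P)\mathfrak L=0$, and $\pi(M-P)$ has norm at most $\theta^2$ in $\mathfrak E/\mathfrak L$.
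\item $\pi(\Psi)$ commutes with $\pi(P)$, and $\pi(\Psi P)$ is unitary in $\pi(P)\mathfrak E\pi(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We check these statements in an arbitrary irreducible representation of $\mathfrak E$. There, every ideal of $\E_\tau$ or $\E_{\tau'}$ acts either nondegenerately or as zero.

Suppose that $\K$ acts nondegenerately on one side. Then the representation is a spatial tensor product, and $\K$ acts as zero on the other side. By Lemma \ref{lem:basic}(ii), $M$ acts with norm at most $\theta$.

Suppose that $\K$ acts as zero on both sides, and $\J$ acts nondegenerately on one side. The action of $\A$ on that side extends to $\F$, with values in its bicommutant. By Lemma \ref{lem:dec}(i), $M$ again acts with norm at most $\theta$.

In the remaining case, $\mathfrak L$ acts as zero and we have a Hilbert bimodule over $\G$. Applying \eqref{eq:gap} to $\xi\mapsto u_\gamma\xi u_\gamma^*$ completes the proof of (i). It also shows that $P$ acts as the projection onto the vectors $\xi$ commuting with $u(\mathbb{C}[\Gamma])$. For such $\xi$, \eqref{eq:rel} gives
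\begin{align*}
u_\gamma\sum_js_j\xi s_j^*&=\sum_{i,j}s_i(s_i^*u_\gamma s_j)\xi s_j^*=\sum_{i,j}s_i\xi(s_i^*u_\gamma s_j)s_j^*=\sum_is_i\xi s_i^*\,u_\gamma,\\
u_\gamma s_i^*\xi s_i&=s_i^*(s_iu_\gamma s_i^*)\xi s_i=s_i^*\xi (s_iu_\gamma s_i^*)s_i=s_i^*\xi s_i\,u_\gamma .
\end{align*}
So $\Psi^*$ and $\Psi$ preserve these vectors. Finally, $\Psi\Psi^*\xi=\xi$ by the Cuntz relations, and $\Psi^*\Psi\xi=\frac18\sum_{i,j}s_is_j^*\xi s_js_i^*=\xi$ because $\xi$ commutes with $s_is_j^*$.
\end{proof}

\begin{proposition}\label{prop:pairing}
For $\theta<|\lambda|<1$, the operator $U-\lambda$ is Fredholm and surjective. Its index $\pair{\tau}{\tau'}$ defines a biadditive map
\[
\Ext(\A)\times\Ext(\A)\to\{0,1,2,\dots\}.
\]
Moreover, $\pair\tau{\tau'}>0$ if and only if $P$ has infinite rank.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:gap}, $\pi(U)$ is the direct sum of a unitary on $\pi(P)$ and an element of norm at most $\theta$ on $1-\pi(P)$. So $U-\lambda$ is Fredholm, and its index does not depend on $\lambda$. By \eqref{eq:trace}, $U-\lambda$ is invertible on the trace class. Its closed range in $\HS(H',H)$ is therefore dense, and so it is surjective.

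The possible lifts form a convex set, so the index does not depend on them. It is clearly biadditive and invariant under unitary conjugation. If one of the extensions is trivial, use its lift to a representation. Then $\|M\|\le\theta$ by Lemma \ref{lem:basic}(ii), and the index is zero. So the pairing is defined on $\Ext(\A)$.

If $P$ has finite rank, then $\|\pi(U)\|\le\theta$ and the index is zero. Conversely, suppose that $P$ has infinite rank and the index is zero. Then the spectrum of $U$ meets the unit circle and misses the annulus $\theta<|\lambda|<1$. Let $R\ne0$ be the Riesz idempotent for the part on the circle. On the range of $R$, the inverse of $U$ has spectral radius one. For $T$ of trace class, $\|U^nRT\|_2\le 8^{-n/2}\|R\|\|T\|_1$, which forces $RT=0$. By density, $R=0$, a contradiction.
\end{proof}

Put $\kappa=(\frac{1-\theta}2)^{-1/2}$ and $Q(T)=((1-M)T,T)$. Then
\begin{equation}\label{eq:kappa}
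\|T-PT\|_2\le\kappa\, Q(T)^{1/2},\qquad Q(T)\le2\|T\|_2^2,
\end{equation}
where $PT$ denotes the image of $T$ under $P$. With $K=1-\frac1d\sum X_\gamma^2$, and $K'$ defined similarly,
\begin{equation}\label{eq:Q}
2Q(T)=\frac1d\sum_\gamma\|X_\gamma T-TX_\gamma'\|_2^2+\|K^{1/2}T\|_2^2+\|T(K')^{1/2}\|_2^2 .
\end{equation}

\begin{definition}
A bounded sequence $(T_n)$ in $\HS(H',H)$ is \emph{invariant} if it is weakly null and $Q(T_n)\to0$. An operator $y\in B(H)$ is \emph{null} for $\tau$ if $\|yT_n\|_2\to0$ for every invariant sequence in $\HS(H,H)$.
\end{definition}

Since $(1-M)P$ is compact, the invariant sequences are exactly the sequences $PT_n+o(1)$ with $(T_n)$ bounded and weakly null. In particular, $\pair\tau{\tau'}>0$ if and only if there is an invariant sequence of unit vectors.

\begin{lemma}\label{lem:inv}
Let $(T_n)$ be invariant.
\begin{enumerate}
\item $\|yT_n\|_2\to0$ and $\|T_ny'\|_2\to0$ for all $y\in\J_\tau$ and $y'\in\J_{\tau'}$.
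\item $(\Psi T_n)$ and $(\Psi^*T_n)$ are invariant, and both $\Psi^*\Psi T_n-T_n$ and $\Psi\Psi^*T_n-T_n$ tend to zero.
\item $T_n\to0$ in operator norm.
\item $(|T_n|)$ and $(|T_n^*|)$ are invariant, for $\tau'$ and $\tau$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from Lemma \ref{lem:gap}. For (iii), note that $\Psi^*$ multiplies operator norms by at most $8^{-1/2}$, and that $T_n-(\Psi^*)^r\Psi^rT_n\to0$ for each $r$.

For (iv), write $T=\sum\lambda_ie_if_i^*$ with singular values $\lambda_i$. Then
\[
|(X_\gamma TX_\gamma',T)|\le\frac12\sum_{i,j}\lambda_i\lambda_j\big(|(X_\gamma e_j,e_i)|^2+|(X'_\gamma f_i,f_j)|^2\big).
\]
Hence $Q(|T|)+Q(|T^*|)\le2Q(T)$. Weak nullity follows from (iii).
\end{proof}

By (i), neither invariance nor nullity depends on the lifts, and we may speak of null elements of $\C(H)$. Left multiplication by a lift of an element of $\D_\tau$ preserves invariant sequences. So the null elements of $\D_\tau$ form a closed two-sided ideal. By (iv), a null operator also annihilates invariant sequences in $\HS(H',H)$, for every $\tau'$. Thus $y\oplus0$ is null for $\tau\oplus\tau'$ if and only if $y$ is null for $\tau$.

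The next lemma is the reason for the form of Definition \ref{def:A}. We use the countable degree-1 saturation of the Calkin algebra \cite{FH13}. This concerns countably many bounded unknowns in $\C(H)$, subject to countably many norm conditions on *-polynomials of degree one with coefficients in $\C(H)$. It says that they have a solution if every finite subfamily of the conditions has arbitrarily good approximate solutions.

\begin{lemma}\label{lem:split}
Let $h\in\D_\tau$ be self-adjoint, and let $g\in C^*(1,h)$ be a null positive contraction. Then there is a trivial extension $\sigma$ on $H$ which commutes with $h$, such that
\[
\sigma(a)f=\tau(a)f\qquad\text{for all }a\in\A\text{ and all }f\in C^*(1,h)\text{ with }gf=f.
\]
In particular, if $\pair\tau\tau=0$ then $\tau$ is trivial.
\end{lemma}

\begin{proof}
We claim that $(g^2\tau(x_\gamma))$ has a decomposition $(Y_\gamma^\pm)$ of size $\theta$ in $\C(H)$ such that
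\begin{equation}\label{eq:Y}
[Y_\gamma^\pm,h]=0,\qquad Y_\gamma^\pm\tau(j)=g^2\tau(y_\gamma^\pm j)\quad\text{for all }j\in\J .
\end{equation}
All of these requirements, including positivity, are norm conditions of degree one. So it suffices to find approximate solutions.

Let $\delta>0$, and let $\tilde g$ be a positive contraction lifting $g$. Take $e_0$ far out in an approximate unit of $\J_\tau$. By Lemma \ref{lem:gap}(i), multiplying $M-P$ on both sides by $T\mapsto(1-e_0)T(1-e_0)$ gives an operator of essential norm less than $\theta^2+\delta$. Since $\tilde g(1-e_0)$ is null, left multiplication by it is compact on the range of $P$. Hence, for a sufficiently large finite rank projection $q$, the operator $k=(1-q)\tilde g(1-e_0)$ satisfies
\[
\Big\|\sum_\gamma kX_\gamma k^*\otimes\overline{kX_\gamma k^*}\Big\|\le(\theta^2+\delta)d .
\]
Write $\pi(e_0)=\tau(e')$ with $e'\in\J$ a positive contraction. By Lemma \ref{lem:dec}(ii), the tuple $g^2\tau((1-e')x_\gamma(1-e'))$ has a decomposition $(Z_\gamma^\pm)$ of size $(\theta^2+\delta)^{1/2}$. This tuple commutes with $h$. So, after averaging over conjugation by $e^{ith}$ for $t$ in a long interval, we may assume that $\|[Z_\gamma^\pm,h]\|<\delta$.

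Now take $e$ far out in an approximate unit of $\J$ which is quasicentral in $\F$. Then
\[
g^2\tau(e^{1/2}y_\gamma^\pm e^{1/2})+\tau(1-e)^{1/2}Z_\gamma^\pm\tau(1-e)^{1/2}
\]
is an approximate solution. This proves the claim.

Define a unital *-homomorphism $\psi:\F\to\C(H)$ by $x_\gamma\mapsto g^2\tau(x_\gamma)$, $y_\gamma^\pm\mapsto Y_\gamma^\pm$ and $s_i\mapsto\tau(s_i)$. Its range commutes with $h$, and $\sigma=\psi|_\A$ is trivial by Lemma \ref{lem:basic}(iii).

Let $f$ be as in the statement. Then $\psi(a)f=\tau(a)f$ for $a\in C^*(1,x_\gamma,s_i)$. By \eqref{eq:Y}, we have $\psi(t)\tau(j)f=\tau(tj)f$ for $j\in\J$ and each generator $t$ of $\F$ or its adjoint, and hence for all $t\in\F$. Taking adjoints gives $\tau(j)\psi(t)f=\tau(jt)f$. So if $r$ is one of the generators of $\J$ in Definition \ref{def:A}, then
\[
\psi(trt')f=\psi(t)\tau(r)\psi(t')f=\tau(trt')f\qquad(t,t'\in\F).
\]
Thus $\psi(a)f=\tau(a)f$ on $\J$, and therefore on $\A$.

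For the last statement, take $g=h=1$.
\end{proof}

We conclude this section with the criteria which will be used in the next one. An \emph{atom} is an extension whose class is nonzero and is not a sum of two nonzero classes.

\begin{proposition}\label{prop:criteria}\hfill
\begin{enumerate}
\item Every class in $\Ext(\A)$ is a finite sum of classes of atoms.
\item Let $\tau$ be an atom, and let $f\in\D_\tau$ be a positive contraction with $f-f^2$ null. Then $f$ or $1-f$ is null.
\item Let $\tau,\tau'$ be atoms. Suppose that $v$ is a contraction modulo the compacts such that $v\tau'(a)=\tau(a)v$ for all $a\in\A$, and that $1-v^*v$ is null for $\tau'$. Then $[\tau]=[\tau']$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Proposition \ref{prop:pairing} and Lemma \ref{lem:split}, a sum $[\tau]$ of $n$ nonzero classes has $\pair\tau\tau\ge n$. Take a decomposition with $n$ maximal.

(ii) Let $\varphi:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Put $f_1=\varphi(f)$ and $c=(f_1-f_1^2)^{1/2}$. Let $g=\chi(f)$, where $\chi:[0,1]\to[0,1]$ is continuous, equals $1$ on $[\frac13,\frac23]$ and vanishes at $0$ and $1$. Then $f_1-f$ and $g$ are null, and $gc=c$. Lemma \ref{lem:split}, with $h=f$, gives a trivial $\sigma$ for which the projection
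\[
p=\begin{pmatrix}f_1&c\\c&1-f_1\end{pmatrix}
\]
belongs to $\D_{\tau\oplus\sigma}$. Since $0\oplus1$ is null, $p$ and $1-p$ agree with $f\oplus0$ and $(1-f)\oplus0$ modulo null elements. If neither were null, then $p$ would split $\tau\oplus\sigma$ into two extensions, each pairing positively with itself. This is impossible for an atom.

(iii) Put $h=v^*v$, $v_1=v\max(h,\frac12)^{-1/2}$, $f=(1-2h)_+^{1/2}$ and $g=\min(1,2(1-h))$. Then $g$ is null, $gf=f$ and $v_1^*v_1+f^2=1$. Lemma \ref{lem:split} for $\tau'$ gives a trivial $\sigma$ such that the isometry $\binom{v_1}{f}$ intertwines $\tau'$ with $\tau\oplus\sigma$. By Lemma \ref{lem:basic}(iv), $[\tau']$ is a summand of $[\tau]$. Since both are atoms, the classes are equal.
\end{proof}

\section{The extension semigroup}\label{sec:atoms}

Fix an extension $\tau$ on $H$, with its lifts, and put $c_0=(2\kappa)^{-2}$.

When a sequence $k_n\to\infty$ is understood, $a_n\approx b_n$ means that $\|a_n-b_n\|_2=o(\sqrt{k_n})$. A norm bounded sequence $(a_n)$ with $\|a_n\|_2=O(\sqrt{k_n})$ is \emph{almost invariant} if $Q(a_n)=o(k_n)$. In that case $(a_n/\sqrt{k_n})$ is invariant. By \eqref{eq:Q}, the almost invariant sequences form a *-algebra.

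\subsection{Almost invariant projections}

The first lemma is a form of Connes' argument for finding almost invariant spectral projections \cite{Con76}. Combining such rounding with property (T) is in the spirit of Kun's work on sofic approximations \cite{Kun16}.

\begin{lemma}\label{lem:round}
Let $a\in\HS(H,H)$ be self-adjoint.
\begin{enumerate}
\item If $\varphi$ is a real $1$-Lipschitz function with $\varphi(0)=0$, then $Q(\varphi(a))\le Q(a)$.
\item If $a\ge0$ and $q_t=1_{(t,\infty)}(a^2)$, then
\[
\int_0^\infty\rank q_t\,dt=\|a\|_2^2,\qquad \int_0^\infty Q(q_t)\,dt\le2Q(a)^{1/2}\|a\|_2 .
\]
\item Let $a_n$ be self-adjoint contractions with $\|a_n\|_2=O(\sqrt{k_n})$. There is an almost invariant sequence of self-adjoint contractions $a_n'$ with $\|a_n-a_n'\|_2\le\kappa Q(a_n)^{1/2}$. If the $a_n$ are projections, then the $a_n'$ can be taken to be projections, with $3\kappa$ in place of $\kappa$.
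\end{enumerate}
\end{lemma}

\begin{proof}
Diagonalize $a$, with eigenvalues $\lambda_i$ and eigenvectors $e_i$. Put $m_{ij}=\frac1d\sum_\gamma|(X_\gamma e_i,e_j)|^2$ and $m_i=1-\sum_jm_{ij}\ge0$. Then
\[
Q(\varphi(a))=\frac12\sum_{i,j}m_{ij}(\varphi(\lambda_i)-\varphi(\lambda_j))^2+\sum_im_i\varphi(\lambda_i)^2 .
\]
This gives (i). The second integral in (ii) equals $\frac12\sum m_{ij}|\lambda_i^2-\lambda_j^2|+\sum m_i\lambda_i^2$, and the Cauchy--Schwarz inequality gives the bound.

For (iii), $Pa_n$ is self-adjoint and $Q(Pa_n)=o(k_n)$. Let $a_n'$ be its truncation to $[-1,1]$. Truncation is $1$-Lipschitz for $\|\cdot\|_2$, so (i) and \eqref{eq:kappa} apply.

If $a_n$ is a projection, use (i) and (ii) to choose $t_n\in[\frac13,\frac23]$ such that $a_n'=1_{(t_n,\infty)}(Pa_n)$ has $Q(a_n')=o(k_n)$. Since $|1_{(t_n,\infty)}(\lambda)-\mu|\le3|\lambda-\mu|$ for $\mu\in\{0,1\}$, we have $\|a_n'-a_n\|_2\le3\|Pa_n-a_n\|_2$.
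\end{proof}

\begin{definition}
For a projection $p$ of finite rank $k>0$, let $\eps(p)$ be the least $\eps\ge0$ such that $Q(p)\le\eps^2k$ and
\[
\dist_2(a,\mathbb{R}p)\le\kappa Q(a)^{1/2}+\eps\sqrt k
\]
for every self-adjoint contraction $a=pap$.
\end{definition}

Roughly speaking, $\eps(p)$ is small when $p$ is nearly invariant and nearly irreducible. If $p_n$ has rank $k_n\to\infty$ and $\eps(p_n)\to0$, then every almost invariant sequence $a_n=p_na_np_n$ satisfies $a_n\approx t_np_n$ for some scalars $t_n$.

For a converse, let $(p_n)$ be an almost invariant sequence of projections of ranks $k_n$, and let $\omega$ be a free ultrafilter. In the tracial ultraproduct of the matrix algebras $p_nB(H)p_n$, let $\R_\omega(p)$ consist of the classes of bounded sequences with $\lim_\omega Q(a_n)/k_n=0$. This is a unital *-subalgebra which is closed in the $2$-norm, and so it is a von Neumann subalgebra.

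\begin{lemma}\label{lem:irr}
If $\R_\omega(p)=\mathbb{C}$, then $\lim_\omega\eps(p_n)=0$. More generally, if projections $r_n\le p_n$ represent a minimal projection of $\R_\omega(p)$, then $\lim_\omega\eps(r_n)=0$.
\end{lemma}

\begin{proof}
Let $a_n=r_na_nr_n$ be self-adjoint contractions, and take $a_n'$ from Lemma \ref{lem:round}(iii). Then $(r_na_n'r_n)$ represents a multiple of the minimal projection, and $\|a_n-r_na_n'r_n\|_2\le\kappa Q(a_n)^{1/2}$.
\end{proof}

The next lemma will stop errors from accumulating when we iterate.

\begin{lemma}\label{lem:improve}
There are $\eps_0,C>0$ and a decreasing function $\eta$ with $\eta(k)\to0$ for which the following holds. If $p$ has rank $k$ and $\eps(p)\le\eps_0$, then there is a projection $p'$ with
\[
\eps(p')\le\eta(k),\qquad\|p-p'\|_2\le(C\eps(p)+\eta(k))\sqrt k .
\]
\end{lemma}

\begin{proof}
Let $p_n$ have ranks $k_n\to\infty$ and $\eps(p_n)\le\eps_0$, and put $\eps=\lim_\omega\eps(p_n)$. It suffices to find $p_n'$ with $\lim_\omega\eps(p_n')=0$ and $\lim_\omega\|p_n-p_n'\|_2/\sqrt{k_n}\le C\eps$. Below, implied constants depend only on $\kappa$.

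Lemma \ref{lem:round}(iii) gives almost invariant projections $q_n$ within $3\kappa\eps(p_n)\sqrt{k_n}$ of $p_n$. For small $\eps_0$, their ranks lie between $k_n/2$ and $2k_n$. Let $r\in\R_\omega(q)$ be a projection, represented by projections $r_n\le q_n$. Then $\|r_n-p_nr_np_n\|_2\le2\|p_n-q_n\|_2$. Applying the definition of $\eps(p_n)$ to $p_nr_np_n$ shows that $r$ is within $O(\eps)$ of a scalar in the $2$-norm. That is,
\[
\tr(r)(1-\tr(r))=O(\eps^2).
\]

Thus, for small $\eps_0$, no projection of $\R_\omega(q)$ has trace in $[\frac13,\frac23]$. The projections of trace less than $\frac13$ are then closed under joins. So there is a largest one, $r_0$, and $\tr(r_0)=O(\eps^2)$. If $1-r_0$ were a sum of two nonzero projections, one of them would have trace at most $\frac12$ and so lie under $r_0$. Hence $1-r_0$ is minimal. Let $p_n'\le q_n$ represent it, and apply Lemma \ref{lem:irr}.
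\end{proof}

To find nearly irreducible projections in the first place, we need a counting estimate.

\begin{lemma}\label{lem:count}
There is a constant $C_1$ with the following property. Let $r_1,\dots,r_m$ be nonzero, mutually orthogonal projections of total rank at most $k$, where $k\ge2$. If $Q(r_i)\le c_0\rank r_i$ for all $i$, then $m\le C_1\log k$.
\end{lemma}

\begin{proof}
We have $(Mr_i,r_j)\ge0$ and $\sum_{j\ne i}(Mr_i,r_j)\le Q(r_i)$. Hence $Q(T)\le2c_0\|T\|_2^2$ on the span $L$ of the $r_i$. By \eqref{eq:kappa}, $L$ lies in the cone where $\|(1-P)T\|_2\le\|PT\|_2$.

Let $\delta=(1-\theta)/4$. By Lemma \ref{lem:gap}, there is a finite dimensional subspace $Z$ such that, for $T\perp Z$,
\[
\|PUT\|_2\ge\|PT\|_2-\delta\|T\|_2,\qquad\|(1-P)UT\|_2\le\theta\|(1-P)T\|_2+\delta\|T\|_2 .
\]
So if $T\perp Z$ lies in the cone, then $UT$ lies in the cone and $\|PUT\|_2\ge\frac12\|PT\|_2$.

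If $m>n\dim Z$, there is a unit vector $T\in L$ with $U^jT\perp Z$ for $0\le j<n$. By \eqref{eq:trace},
\[
2^{-n}/\sqrt2\le\|U^nT\|_2\le8^{-n/2}\|T\|_1\le8^{-n/2}\sqrt k .
\]
Thus $n\le\log_2(2k)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:seed}
If $\pair\tau\tau>0$, then there are projections $p_n$ with $\rank p_n\to\infty$ and $\eps(p_n)\to0$.
\end{lemma}

\begin{proof}
Call a nonzero finite rank projection $q$ \emph{good} if $Q(q)\le(30\kappa)^{-2}\rank q$.

There are good projections of arbitrarily large rank. Indeed, Lemma \ref{lem:inv} gives an invariant sequence of positive unit vectors $a_n$ with $\|a_n\|\to0$. In Lemma \ref{lem:round}(ii), the $q_t$ of rank at most $\|a_n\|^{-1}$ contribute at most $\|a_n\|$ to the first integral, while the second integral tends to zero. So for large $n$, one of the other $q_t$ is good.

Suppose that the lemma fails. By Lemma \ref{lem:irr}, none of the algebras $\R_\omega(q)$ has a minimal projection. So in each of them, the unit is a sum of $m$ projections of equal trace, for every $m$. Together with Lemma \ref{lem:round}(iii), this shows that for each $m$ there is a $k_0$ with the following property. For every good projection of rank $k\ge k_0$, there are $m$ mutually orthogonal good projections with ranks in $[k/2m,\,2k/m]$.

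Fix a large $m$, and start with a good projection of very large rank $k$. Apply this property repeatedly, each time to one member of the last family obtained. We get at least $\log(k/k_0)/\log(2m)$ families, and we keep every second one. The total rank of the kept families after a given one is $O(1/m)$ times the rank of any member of the given one.

Intersect the range of each kept projection $q$ with the orthogonal complement of the ranges in all later kept families. This changes $q$ by $O(m^{-1/2})\|q\|_2$. For large $m$, the resulting projections satisfy the hypotheses of Lemma \ref{lem:count}, with total rank at most $4k$. Letting $k\to\infty$ gives $m\le2C_1\log(2m)$, which is false for large $m$.
\end{proof}

\subsection{Chains}

\begin{definition}
A \emph{chain} for $\tau$ is a sequence of mutually orthogonal projections $p_n$, of finite ranks $k_n\to\infty$, such that
\begin{enumerate}
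\item[(a)] $\eps(p_n)\to0$;
\item[(b)] $p_{n+1}\approx\sum_iV_ip_nV_i^*$;
\item[(c)] $Q(r)\ge c_0\rank r$ for every projection $r\le p_n$ of rank at most $k_n/3$.
\end{enumerate}
\end{definition}

The Cuntz relations hold modulo $\J_\tau$. So by Lemma \ref{lem:inv}(i), a chain satisfies $k_{n+1}/k_n\to8$ and
\begin{equation}\label{eq:shift}
X_\gamma p_n\approx p_nX_\gamma,\qquad V_ip_n\approx p_{n+1}V_i .
\end{equation}

\begin{proposition}\label{prop:chain}
If $\pair\tau\tau>0$, then $\tau$ has a chain.
\end{proposition}

\begin{proof}
\emph{Step 1.} For a finite rank projection $p$, let $p^+=1_{(1/2,1]}(\sum V_ipV_i^*)$. Suppose that $p_n$ has rank $k_n\to\infty$ and $\eps(p_n)\to0$. We claim that $p_n^+\approx\sum V_ip_nV_i^*$, that $\rank p_n^+/k_n\to8$, and that $\eps(p_n^+)\to0$.

By Lemma \ref{lem:inv}, $b_n=\sum V_ip_nV_i^*=\sqrt8\,\Psi^*p_n$ is almost invariant, with $b_n^2\approx b_n$ and $\|b_n\|_2^2/k_n\to8$. This gives the first two assertions, and also $p_n^+V_i\approx V_ip_n$.

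Let $a_n=p_n^+a_np_n^+$ be almost invariant. Then $a_n'=\frac18\sum V_i^*a_nV_i$ is almost invariant, and $a_n'\approx p_na_n'p_n$. So $a_n'\approx t_np_n$ for some scalars $t_n$. By Lemma \ref{lem:inv}(ii),
\[
a_n\approx\sum_i V_ia_n'V_i^*\approx t_np_n^+ .
\]
The same argument works along any ultrafilter, so Lemma \ref{lem:irr} proves the claim.

\emph{Step 2.} By Step 1, there are $\delta>0$ and $k_0$ such that $\eps(p)\le\delta$ and $\rank p\ge k_0$ imply
\[
\eps(p^+)\le\min(\eps_0,1/(10C)),\qquad \rank p^+\ge7\rank p .
\]
Enlarge $k_0$ so that $\eta(k_0)\le\min(\delta,1/10)$. Lemma \ref{lem:seed} gives such a projection $p_1$. Inductively, let $p_{n+1}$ be obtained by applying Lemma \ref{lem:improve} to $p_n^+$. The ranks grow geometrically and $\eps(p_{n+1})\le\eta(k_n)$, so (a) holds. Then $\eps(p_n^+)\to0$ by Step 1, so $p_{n+1}\approx p_n^+$ and (b) holds.

Conditions (a) and (b) are unchanged if we replace $p_n$ by projections $p_n'\approx p_n$. We make two such replacements.

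\emph{Step 3.} For fixed $j\ge1$, the sequence $p_{n+j}p_np_{n+j}$ is almost invariant, so it is close to a multiple of $p_{n+j}$. Its rank is eventually at most $k_{n+j}/7$, so the multiple tends to zero. Hence $p_np_{n+j}\approx0$. Since the ranks grow geometrically, $\sum_{j<n}\|p_jp_n\|_2^2=o(k_n)$.

Inductively, put $z_n=\sum_{j<n}p_j'$ and let $p_n'$ be the range projection of $(1-z_n)p_n$. Then $\|p_n'-p_n\|_2^2\le2\|z_np_n\|_2^2$. So the finite number $\ell=\limsup\|p_n'-p_n\|_2^2/k_n$ satisfies
\[
\ell\le2\ell\sum_{j\ge1}8^{-j}=\tfrac27\ell .
\]
Hence $\ell=0$, and we may assume that the $p_n$ are mutually orthogonal.

\emph{Step 4.} Choose a projection $q_n\le p_n$, possibly zero, of maximal rank subject to $\rank q_n\le k_n/2$ and $Q(q_n)\le c_0\rank q_n$. The definition of $\eps(p_n)$ gives
\[
(\tfrac12\rank q_n)^{1/2}\le\tfrac12(\rank q_n)^{1/2}+\eps(p_n)\sqrt{k_n},
\]
so $q_n\approx0$. For a projection $r\perp q_n$ we have $Q(q_n+r)\le Q(q_n)+Q(r)$. So by maximality, $p_n-q_n$ satisfies (c) for large $n$. Discard the initial terms.
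\end{proof}

For a sequence $r=(r_n)$ of mutually orthogonal nonzero projections of finite rank, put
\[
\I(r)=\{y\in B(H):\|yr_n\|_2+\|r_ny\|_2=o(\|r_n\|_2)\}.
\]
This is a C*-algebra containing $\K$.

For a chain $p=(p_n)$, let $\Delta(p)$ be the finite set consisting of the self-adjoint operators
\[
1-\sum_np_n\qquad\text{and}\qquad X_\gamma-\sum_np_nX_\gamma p_n\quad(\gamma\in S).
\]
Then $\I(p)$ contains $\J_\tau$ and $\Delta(p)$. By \eqref{eq:shift}, it is closed under left and right multiplication by $\E_\tau$.

\begin{lemma}\label{lem:blocks}
Let $p$ and $p'$ be chains for $\tau$ and $\tau'$, with ranks $k_n$ and $k_n'$.
\begin{enumerate}
\item Let $m_j,n_j\to\infty$, and let $T_j=p_{m_j}T_jp'_{n_j}$ be unit vectors with $Q(T_j)\to0$. Then $k_{m_j}/k'_{n_j}\to1$. At the scale $k_{m_j}$, the polar part $w_j$ of $T_j$ satisfies
\[
w_j\approx k_{m_j}^{1/2}T_j,\qquad w_jw_j^*\approx p_{m_j},\qquad w_j^*w_j\approx p'_{n_j}.
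\]
\item Let $(T_j)$ be invariant, with $yT_j\to0$ for $y\in\Delta(p)$ and $T_jy'\to0$ for $y'\in\Delta(p')$. Then $\sum_{m,n}Q(p_mT_jp_n')\to0$.
\item In (ii), suppose that $\tau=\tau'$ and $p=p'$. Then the distance from $T_j$ to the closed span of the $p_n$ tends to zero, and $yT_j\to0$ for all $y\in\I(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $k=k_{m_j}$ and $a=|T_j^*|$. Then $a=p_{m_j}ap_{m_j}$ and $Q(a)\to0$. The operator $b=(a-\sqrt{3/k})_+$ has rank at most $k/3$. By (c) and Lemma \ref{lem:round},
\[
c_0\|b\|_2^2\le2Q(b)^{1/2}\|b\|_2\le2Q(a)^{1/2}\|b\|_2,
\]
so $\|b\|_2\to0$. The sequence $\sqrt k\,(a-b)$ is norm bounded and almost invariant. By (a), it follows that $\sqrt k\,|T_j^*|\approx p_{m_j}$. The same argument applies to $|T_j|$. All the assertions follow, since $w_jw_j^*$ and $w_j^*w_j$ have equal ranks.

(ii) The hypotheses give $T_j-\sum_{m,n}p_mT_jp_n'\to0$. They also allow us to replace $X_\gamma$ and $X_\gamma'$ in $M(T_j)$ by their block diagonal parts, with an error tending to zero. After these replacements, $Q(T_j)$ becomes the stated sum.

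(iii) By (i), (a) and $k_{n+1}/k_n\to8$, there are $c>0$ and $n_0$ such that $Q(T)\ge c\|T\|_2^2$ whenever $T=p_mTp_n$, $T\perp p_n$ and $m,n\ge n_0$. By Lemma \ref{lem:inv}(i), the blocks of $T_j$ in any fixed finite number of rows and columns tend to zero. Since $Q(p_n)=o(k_n)$, part (ii) now gives
\[
T_j=\sum_nt_{j,n}p_n+o(1),
\]
where $\sum_n|t_{j,n}|^2k_n$ is bounded and $t_{j,n}\to0$ for each $n$. For $y\in\I(p)$, we get $\|y\sum_nt_{j,n}p_n\|_2^2=\sum_n|t_{j,n}|^2\|yp_n\|_2^2\to0$.
\end{proof}

\subsection{From chains to the Paschke dual}

A chain is only invariant in the Hilbert--Schmidt sense, while the Paschke dual requires commutation modulo the compacts. We bridge this gap by summing over the differences of a quasicentral approximate unit. The method is that of Higson's proof of Kasparov's technical theorem \cite{Hig87}; see also \cite[Lemma 3.3]{LNS22} for its use in Paschke duals. The statement is an analogue of the $\sigma$-ideal property of trace kernel ideals \cite{KR14}.

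\begin{lemma}\label{lem:technical}
Let $\I=\I(r)$. Let $\B\subseteq B(H)$ be a separable unital C*-algebra containing $\K$, with $\B\I+\I\B\subseteq\I$. Then there is a positive contraction $e\in\I$ with
\[
[e,\B]\subseteq\K,\qquad(1-e)(\B\cap\I)\subseteq\K .
\]
\end{lemma}

\begin{proof}
Let $(b_i)$ and $(y_i)$ be dense sequences in $\B$ and in its ideal $\B\cap\I$. Choose positive contractions $e_j\in\B\cap\I$ with $\|[e_j,b_i]\|\le2^{-j}$ and $\|(1-e_j)y_i\|\le2^{-j}$ for $i\le j$.

Let $\tr_n$ be the normal state $\Tr(r_n\,\cdot\,r_n)/\rank r_n$. Since $\tr_n(e_j)\to0$ as $n\to\infty$, the quantity $\sup_n\tr_n(e_j^{1/2}(1-u)e_j^{1/2})$ tends to zero as $u$ runs through an approximate unit of $\K$. So we can choose an increasing quasicentral approximate unit $(u_j)$ of $\K$, with $u_0=0$, such that $h_j=(u_j-u_{j-1})^{1/2}$ satisfies the following for $j\ge2$ and $i\le j$:
\[
\|[h_j,b_i]\|,\quad\|[h_j,y_i]\|,\quad\|[h_j,e_j^{1/2}]\|,\quad\sup_n\tr_n(e_j^{1/2}h_j^2e_j^{1/2})\ \le\ 2^{-j}.
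\]

Put $e=\sum_jh_je_jh_j$, a strongly convergent sum. Both $[e,b_i]$ and $(1-e)y_i$ are norm convergent sums of compact operators. For $j\ge2$, the number $\tr_n(h_je_jh_j)$ is at most $3\cdot2^{-j}$. For each $j$ it tends to zero with $n$, as $h_j$ is compact. So $\tr_n(e)\to0$, and $e\in\I$.
\end{proof}

\begin{proposition}\label{prop:tight}
Let $p$ be a chain for an atom $\tau$. Then every element of $\I(p)$ is null.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:technical} to $\I(p)$ and the C*-algebra generated by $\E_\tau$ and $\Delta(p)$. Then $f=\pi(1-e)$ belongs to $\D_\tau$. It is not null, since $(1-e)p_n\approx p_n$.

Let $(T_j)$ be invariant. Then $((1-e)T_j)$ is invariant, and so is $a_j=|((1-e)T_j)^*|$. For $y\in\Delta(p)$, the operator $y(1-e)$ is compact. So $ya_j\to0$, and by taking adjoints $a_jy\to0$. Lemma \ref{lem:blocks}(iii) gives $ea_j\to0$, that is, $e(1-e)T_j\to0$.

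Thus $f-f^2$ is null. By Proposition \ref{prop:criteria}(ii), $1-f$ is null. Therefore each $y=y(1-e)+ye$ in $\Delta(p)$ is null. Adjoints of invariant sequences are invariant, so Lemma \ref{lem:blocks}(iii) now applies to every invariant sequence.
\end{proof}

\begin{theorem}\label{thm:orth}
If $\tau$ and $\tau'$ are atoms with $\pair\tau{\tau'}>0$, then $[\tau]=[\tau']$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:split} and Proposition \ref{prop:chain}, there are chains $p$ for $\tau$ and $p'$ for $\tau'$. Call a pair $(m,n)$ \emph{linked} if there is a contraction $v=p_mvp_n'$ with
\[
\|v\|_2^2\ge\tfrac12\max(k_m,k_n'),\qquad Q(v)\le c_0\|v\|_2^2 .
\]

\emph{Step 1: There are linked pairs with $m$ and $n$ arbitrarily large.} Take an invariant sequence of unit vectors in $\HS(H',H)$. By Proposition \ref{prop:tight}, it satisfies the hypotheses of Lemma \ref{lem:blocks}(ii). Its blocks in any fixed finite number of rows and columns tend to zero. So some of its blocks, once normalized, satisfy the hypotheses of Lemma \ref{lem:blocks}(i). Their polar parts are the required contractions.

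\emph{Step 2: Links propagate.} Let $(m_j,n_j)$ be linked by $v_j$, with $m_j,n_j\to\infty$. Apply Lemma \ref{lem:round}(iii) to $v_j+v_j^*$ on $H\oplus H'$, and cut the result down by $p_{m_j}$ and $p'_{n_j}$. We get an almost invariant sequence within
\[
\kappa(2Q(v_j))^{1/2}\le\|v_j\|_2/\sqrt2
\]
of $v_j$. So Lemma \ref{lem:blocks}(i) applies to its normalization. It gives almost invariant partial isometries $w_j=p_{m_j}w_jp'_{n_j}$ with $w_jw_j^*\approx p_{m_j}$ and $w_j^*w_j\approx p'_{n_j}$.

By Lemma \ref{lem:inv}(ii) and \eqref{eq:shift}, the contraction
\[
p_{m_j+1}\Big(\sum_iV_iw_j(V_i')^*\Big)p'_{n_j+1}
\]
links $(m_j+1,n_j+1)$ for large $j$. Since the sequence of pairs was arbitrary, $(m+1,n+1)$ is linked whenever $(m,n)$ is linked and $m,n$ are large enough.

After discarding initial terms of the two chains and reindexing, we may therefore assume that every pair $(n,n)$ is linked. We obtain almost invariant partial isometries $w_n=p_nw_np_n'$ with $w_nw_n^*\approx p_n$ and $w_n^*w_n\approx p_n'$.

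The sequence $w_{n+1}^*\sum_iV_iw_n(V_i')^*p'_{n+1}$ is almost invariant. By (a), it is close to $t_np'_{n+1}$ for some scalars $t_n$, and $|t_n|\to1$. Multiplying the $w_n$ successively by scalars of modulus one, we arrange that
\begin{equation}\label{eq:w}
w_{n+1}\approx\sum_iV_iw_n(V_i')^* .
\end{equation}

\emph{Step 3: An intertwiner.} Work on $H\oplus H'$, with $r_n=p_n\oplus p_n'$. The partial isometry $W=\sum_nw_n$ commutes with every $r_n$, so $W$ and $W^*$ multiply $\I(r)$ into itself. By \eqref{eq:shift}, so does $\E_{\tau\oplus\tau'}$.

Almost invariance, \eqref{eq:w} and the Cuntz relations give
\[
X_\gamma w_n\approx w_nX_\gamma',\qquad V_iw_n\approx w_{n+1}V_i',\qquad V_i^*w_{n+1}\approx w_n(V_i')^* .
\]
So $[W,a]\in\I(r)$ when $a$ is $X_\gamma\oplus X_\gamma'$, $V_i\oplus V_i'$ or the adjoint of the latter. The same holds for $a\in\J_{\tau\oplus\tau'}\subseteq\I(r)$, and hence for all $a\in\E_{\tau\oplus\tau'}$.

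Apply Lemma \ref{lem:technical} to the C*-algebra generated by $\E_{\tau\oplus\tau'}$ and $W$. Then $\pi((1-e)W)\in\D_{\tau\oplus\tau'}$. Let $v:H'\to H$ be the corresponding corner of $(1-e)W$. It is a contraction which intertwines $\tau'$ with $\tau$ modulo the compacts. Since $eW\in\I(r)$ and $1-W^*W\in\I(p')$ on $H'$, we have $1-v^*v\in\I(p')$. This operator is null by Proposition \ref{prop:tight}. Proposition \ref{prop:criteria}(iii) completes the proof.
\end{proof}

\subsection{Freeness and homotopy}

It remains to count the atoms.

\begin{lemma}\label{lem:countable}
The set of classes of atoms is countably infinite.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:group} and \ref{lem:basic}(i), each $u^{(k)}$ defines an extension $\tau_k$ of $\A$, with lifts $X_\gamma=u^{(k)}_\gamma$. The normalized projections onto its irreducible summands form an invariant sequence, so $\pair{\tau_k}{\tau_k}>0$. For $k\ne l$ there are no nonzero intertwiners, so $\pair{\tau_k}{\tau_l}=0$ by \eqref{eq:gap}. Thus the $[\tau_k]$ are nonzero, and no two of them have an atom in common. So there are infinitely many classes of atoms.

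Suppose that there are uncountably many, and represent them all on one Hilbert space $H$. Let $\A_0$ be a countable dense unital $\mathbb{Q}[i]$-*-subalgebra of $\A$ containing the $x_\gamma$ and $s_i$. For each class, choose lifts $\tilde a$ of the images of the elements $a\in\A_0$, with $\|\tilde a\|\le\|a\|$, $\tilde1=1$, $\tilde x_\gamma=X_\gamma$ and $\tilde s_i=V_i$.

Record each $\tilde a$ in a ball of $B(H)$ with the *-strong topology. Record also, in $\K$ with the norm topology, each of the countably many compact operators measuring the failure of $a\mapsto\tilde a$ to be a *-homomorphism. These data lie in a separable metrizable space. So there are pairwise inequivalent atoms $\alpha,\alpha_1,\alpha_2,\dots$ such that the data of $\alpha_n$ converge to those of $\alpha$. With $Y=\mathbb{N}\cup\{\infty\}$, they define a unital *-homomorphism from $\A$ to the corona algebra of $C(Y,\K)$, whose fibres are the $\alpha_n$ and $\alpha$.

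Pair this family with $\alpha$, so that $M$, $\Psi$ and $U$ become adjointable operators on the Hilbert module $C(Y,\HS(H,H))$. The proof of Lemma \ref{lem:gap} applies with $C(Y,\K)$ in place of $\K$ on the left. Indeed, it used only that an irreducible representation which is nondegenerate on this ideal is a spatial tensor product, and this remains true. So $U-\lambda$ is invertible modulo the compact module maps. Its fibrewise index comes from a class in $K_0(C(Y))$, and is therefore continuous on $Y$.

Hence $\pair{\alpha_n}\alpha=\pair\alpha\alpha>0$ for large $n$. This contradicts Theorem \ref{thm:orth}.
\end{proof}

We can now prove the two results stated in the introduction.

\maintheorem

\begin{proof}
Let $\A$ be as in Definition \ref{def:A}. By Proposition \ref{prop:criteria}(i), the classes of atoms generate $\Ext(\A)$. By Theorem \ref{thm:orth} and Lemma \ref{lem:split}, in any expression of $[\tau]$ as a sum of such classes, the class of an atom $\alpha$ occurs exactly
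\[
\pair\tau\alpha/\pair\alpha\alpha
\]
times. So the expression is unique. By Lemma \ref{lem:countable}, the set of generators is countably infinite.
\end{proof}

\homotopytheorem

\begin{proof}
Fix an atom $\alpha$ of $\A$, a chain $p$ for it, and a free ultrafilter $\omega$. Let $\tilde y$ lift $y\in\D_\alpha$. The sequence $\tilde yp_n/\sqrt{k_n}$ is invariant. By Proposition \ref{prop:tight} and Lemma \ref{lem:blocks}(iii), it is close to the span of the projections of the chain. Multiplying on the right by $p_n$ gives $\tilde yp_n\approx t_n(y)p_n$, where $t_n(y)=\Tr(p_n\tilde yp_n)/k_n$. So $\chi=\lim_\omega t_n$ is a character of $\D_\alpha$.

For an extension $\tau$ of $\A$, consider the operators $v$, modulo the compacts, such that $v\alpha(a)=\tau(a)v$ for all $a\in\A$. Let $F(\tau)$ be their Hilbert space completion for the seminorm $\chi(v^*v)^{1/2}$. The algebra $\D_\tau$ acts on $F(\tau)$, and $F$ respects direct sums and unitary conjugation.

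Clearly $F(\alpha)=\mathbb{C}$. If $\chi(v^*v)>0$, then $\tilde vp_n/\sqrt{k_n}$ is an invariant sequence which does not tend to zero, so $\pair\tau\alpha>0$. Hence $F$ vanishes on trivial extensions and on atoms inequivalent to $\alpha$. By Theorem \ref{thm:main}, every $F(\tau)$ is finite dimensional.

Let $\B=C([0,1],\A)$, and let $h\in\B$ be the function $t\mapsto t1_\A$. For an extension $\tau$ of $\B$, the element $\tau(h)$ lies in $\D_{\tau|_\A}$ and so acts on $F(\tau|_\A)$. Its eigenvalues, counted with multiplicity, define an additive map
\[
\Ext(\B)\to\bigoplus_{t\in[0,1]}\mathbb{Z}\,\delta_t ,
\]
which extends to the Grothendieck group.

Let $\sigma$ be an injective trivial extension of $\B$, and put $\tau_t(b)=\alpha(b(t))\oplus\sigma(b)$. This is a point-norm continuous path of injective extensions, and $[\tau_t]$ is mapped to $\delta_t$. So the classes $[\tau_t]$ are linearly independent.
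\end{proof}

\end{document}
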